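\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Waves of infinite height]{Waves of infinite height of the Fokas--Lenells equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fokas--Lenells (FL) equation is an integrable model for short pulses in optical fibers. Its rogue waves and breathers are bounded. We show that the equation also has waves which grow out of a plane wave and reach infinite height in finite time. The background is the resonant plane wave, whose modulation instability has unbounded gain. This wave, and every rogue wave on it, has arbitrarily small Schwartz perturbations whose unique solution blows up at a prescribed time $T$. The solutions are given by a Darboux transformation with a continuum of eigenvalues. We obtain every rate $(T-t)^{-\gamma}$ with $0<\gamma\le1/2$, with its exact constant, and also growth that exceeds any given rate along a sequence of times.
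\end{abstract}

\maketitle

\noindent{\bf Keywords}: Fokas--Lenells equation, Darboux transformation, rogue wave, modulation instability, blow-up.

\noindent{\bf PACS numbers}: 02.30.Ik, 42.81.Dp, 42.65.Sf

\section{Introduction}

The Fokas--Lenells (FL) equation \cite{Fokas,LF}
\begin{equation}\label{FL}
iq_{xt}-iq_{xx}+2q_x-|q|^2q_x+iq=0
\end{equation}
is an integrable extension of the nonlinear Schr\"odinger (NLS) equation. It governs the envelope $q$ of a short optical pulse when the first corrections to the NLS approximation are kept \cite{Lenells}. He, Xu and Porsezian \cite{HXP} found its one-fold Darboux transformation (DT) and applied it to the plane wave
\begin{equation}\label{pw}
q=c\exp\Big(iax+i\Big(\frac{(a+1)^2}{a}-c^2\Big)t\Big).
\end{equation}
They obtained a rogue wave whose height is three times the background.

Here we ask how high a wave that grows out of \eqref{pw} can become. We treat the case $ac^2=1$, which we call \emph{resonant}; it is the background of the rogue wave plotted in \cite{HXP}. The answer is that the height can become infinite. Let $q_0$ be the resonant plane wave, or a rogue wave of any order on it, and let $T\in\R$ and $A>0$. We construct solutions $q$, smooth for $t<T$, such that $q-q_0$ is a Schwartz function of $x$ and decays exponentially as $t\to-\infty$, while
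\begin{equation}\label{headline}
\lim_{t\uparrow T}\,(T-t)\,|q(x,t)|^2=\frac1\pi\arsinh\big(2\pi^2A^4\big)\qquad\text{for every }x\in\R .
\end{equation}
For any $\delta>0$, the perturbation can be made as small as we wish up to the time $T-\delta$. The solution is determined by its initial value, so this is a blow-up for the Cauchy problem.

Let us recall what is known about large waves. FL rogue waves of order $N$ were constructed in \cite{XHCP}; homoclinic orbits and other solutions on a plane wave are in \cite{Wright,ZF,MY}. For the related derivative NLS and massive Thirring equations, the peak found at order $N$ is $2N+1$ times the background \cite{YCY,CYF}. In the coupled FL system a first order rogue wave can pass the threefold limit \cite{Chen}. The NLS rogue wave of infinite order \cite{BLM} is a rescaled limit and is itself a smooth solution. The closest work to ours is that of Wang, Wang, Liu and Zhao \cite{WWLZ}. They identified a critical background of the FL equation at which both the instability gain and the peak of the Akhmediev breather diverge as the modulation frequency approaches a finite value. That is a divergence along a family of periodic solutions, each of which is bounded. On the zero background, global existence was proved in \cite{CF,LCF}. To our knowledge, no solution of \eqref{FL} that blows up from a smooth localized perturbation of a plane wave was known.

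Several ideas below are borrowed. The use of an unbounded growth rate to produce a singularity from small data goes back to work on vortex sheets \cite{DR,CO}. A different singularity, dispersive blow-up, was proposed as a model of rogue waves in \cite{BS}. Our DT is an operator version of Sakhnovich's generalized B\"acklund--Darboux transformation \cite{SSR}; a vectorial DT for the FL equation is given in \cite{MY}. Continuous superpositions of solitons and breathers appear in \cite{DZZ,FGP}, and our regularity proof is a form of Zhou's vanishing lemma \cite{Zhou}. The operator that describes the singularity is of the type that underlies the Whittaker kernel \cite{BO}. We prove all the facts that we need about these objects.

Section 2 develops the DT with a continuum of eigenvalues and shows that it gives smooth localized perturbations of the seed. Section 3 contains the main results, Theorems \ref{main} and \ref{fast}, and their proofs. Section 4 gives our conclusions.

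\section{Darboux transformation}

The substitution $q(x,t)=e^{2it}u(x+t,t)$ turns \eqref{FL} into
\begin{equation}\label{u}
u_{xt}+u+i|u|^2u_x=0 ,
\end{equation}
and we work with $u$ from now on. With the eigenvalue of \cite{HXP} written as $\lambda=i/(2p)$, the Lax pair is $\psi_x=U\psi$, $\psi_t=V\psi$, where
\begin{equation}\label{lax}
U=\frac{i}{4p^2}\sigma_3+\frac{i}{2p}\sigma_3P_x,\qquad
V=i\Big(p^2-\frac{|u|^2}2\Big)\sigma_3+pP,\qquad
P=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}
\end{equation}
and $\sigma_3=\diag(1,-1)$. Equation \eqref{u} is equivalent to $U_t-V_x+[U,V]=0$. Both $M=U$ and $M=V$ satisfy $M(\bar p)^*=-M(p)$ and $M(-p)=\sigma_3M(p)\sigma_3$. A star denotes the adjoint, and inner products $(\cdot,\cdot)$ are linear in the second argument.

\subsection{The operator form of the transformation}
Let $\Lambda$ be a bounded invertible operator on a Hilbert space $\cH$, whose spectrum consists of finitely many points or disjoint segments. Let $\Gamma$ be a union of small loops around the spectra of $\Lambda$ and $\Lambda^*$, with $0$ outside, and write $\langle F\rangle=\frac1{2\pi i}\oint_\Gamma F(s)\,ds$.

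\begin{proposition}\label{DT}
Let $u$ be a smooth solution of \eqref{u}. Let $\Psi:\cH\to\C^2$ and $\Omega:\cH\to\cH$ depend smoothly on $(x,t)$, with $\Omega$ invertible and $\Omega^*=-\Omega$. Suppose that
\begin{gather}
\Omega\Lambda-\Lambda^*\Omega=\Psi^*\Psi,\label{syl}\\
\pa\Psi=\big\langle M(s)\Psi(s-\Lambda)^{-1}\big\rangle,\qquad
\pa\Omega=\big\langle(s-\Lambda^*)^{-1}\Psi^*M(s)\Psi(s-\Lambda)^{-1}\big\rangle\label{evol}
\end{gather}
for $(\pa,M)=(\pa_x,U)$ and $(\pa_t,V)$. Suppose also that $\Sigma\Lambda\Sigma=-\Lambda$, $\Psi\Sigma=\sigma_3\Psi$ and $\Sigma\Omega\Sigma=-\Omega$ for a self-adjoint involution $\Sigma$. Then
\begin{equation}\label{new}
\tilde u=u+2i\big(\Psi\Omega^{-1}\Psi^*\big)_{12}
\end{equation}
solves \eqref{u}. The matrix
\begin{equation}\label{D}
D(p)=I-\Psi\Omega^{-1}(p-\Lambda^*)^{-1}\Psi^*
\end{equation}
maps solutions of the Lax pair of $u$ to solutions of the Lax pair of $\tilde u$, and
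\begin{equation}\label{sym}
D(\bar p)^*D(p)=I,\qquad D(-p)=\sigma_3D(p)\sigma_3 .
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{syl} gives
\[
(s-\Lambda)^{-1}\Omega^{-1}\Psi^*\Psi\Omega^{-1}(s-\Lambda^*)^{-1}=(s-\Lambda)^{-1}\Omega^{-1}-\Omega^{-1}(s-\Lambda^*)^{-1}.
\]
With $\Xi=\Psi\Omega^{-1}$, it follows that
\begin{gather*}
D(s)^{-1}=I+\Psi(s-\Lambda)^{-1}\Omega^{-1}\Psi^*=D(\bar s)^*,\\
D(s)^{-1}\Xi(s-\Lambda^*)^{-1}=\Psi(s-\Lambda)^{-1}\Omega^{-1}.
\end{gather*}
The second identity in \eqref{sym} follows from the properties of $\Sigma$.

Put $N=DMD^{-1}$. By \eqref{evol},
\begin{gather*}
\pa\Xi=\big\langle D(s)M(s)\Psi(s-\Lambda)^{-1}\Omega^{-1}\big\rangle=\big\langle N(s)\Xi(s-\Lambda^*)^{-1}\big\rangle,\\
\pa\Psi^*=-\big\langle(s-\Lambda^*)^{-1}\Psi^*M(s)\big\rangle .
\end{gather*}
The resolvent identity shows that $\Xi(s-\Lambda^*)^{-1}(p-\Lambda^*)^{-1}\Psi^*=(D(p)-D(s))/(p-s)$. Hence, for $p$ outside $\Gamma$,
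\[
\pa D(p)=\Big\langle\frac{D(p)M(s)-N(s)D(p)}{p-s}\Big\rangle=\Big\langle\frac{N(s)}{s-p}\Big\rangle D(p),
\]
because $M$ is holomorphic inside $\Gamma$. Thus
\[
\tilde M:=(\pa D+DM)D^{-1}=N(p)+\Big\langle\frac{N(s)}{s-p}\Big\rangle ,
\]
and by the Plemelj formula $\tilde M$ extends holomorphically to $\C\setminus\{0\}$.

It remains to identify $\tilde M$. At infinity $D=I+D_1/p+\cdots$, where $D_1=-\Psi\Omega^{-1}\Psi^*$ is off-diagonal and skew-Hermitian. So $\tilde P=P-2i\sigma_3D_1$ is the matrix $P$ built from $\tilde u$. At the origin $D$ is regular and $D(0)$ is diagonal. Therefore $\tilde U$ has a pole at $0$ with leading term $i\sigma_3/(4p^2)$, and at infinity
\[
\tilde U=\Big(D_{1,x}+\frac i2\sigma_3P_x\Big)\frac1p+O(p^{-2})=\frac{i}{2p}\sigma_3\tilde P_x+O(p^{-2}).
\]
Likewise $\tilde V=ip^2\sigma_3+p\tilde P+V_0$ with $V_0$ diagonal. Since $V^2=-(p^4+|u|^4/4)I$ and $\tilde V=DVD^{-1}+O(1/p)$, the matrix $\tilde V^2$ has no $p^2$ term. This gives $V_0=-\frac i2|\tilde u|^2\sigma_3$. So $\tilde U,\tilde V$ have the form \eqref{lax}. They are compatible because $D$ is invertible.
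\end{proof}

\subsection{The seeds}
Take $p_1^2\notin\R$ and a nonzero solution $\psi=(f,g)^T$ of the Lax pair at $p_1$. Let $\cH=\C^2$, $\Lambda=\diag(p_1,-p_1)$ and $\Psi=(\psi,\sigma_3\psi)$, and let $\Sigma$ exchange the coordinates. Then \eqref{syl} determines $\Omega$, the hypotheses of Proposition \ref{DT} hold, and
\[
\det\Omega=\frac{(|f|^2+|g|^2)^2}{4(\im p_1)^2}+\frac{(|f|^2-|g|^2)^2}{4(\re p_1)^2}>0,\qquad
\tilde u=u+\frac{2i(p_1^2-\bar p_1^2)f\bar g}{\bar p_1|f|^2+p_1|g|^2}.
\]
This is the one-fold DT of \cite{HXP}.

The scaling $u\mapsto c\,u(x/c^2,c^2t)$ reduces every resonant plane wave to $u=e^{ix}$, that is, $q=e^{i(x+3t)}$. Let $\cR$ consist of $e^{ix}$ and of all solutions obtained from it by finitely many one-fold DTs. A one-fold step depends continuously on its seed, on $p_1$, and on the point $[f:g](0,0)$ of the compact space $\C P^1$. So a limit of $N$-fold transforms, whose eigenvalues converge to points with $p^2\notin\R$, is again an $N$-fold transform. In particular $\cR$ contains the rogue waves of all orders \cite{HXP,XHCP} on this background, as well as the breathers.

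For $|p|>1$ define
\[
k=\Big(1+\frac1{4p^4}\Big)^{1/2},\qquad \vartheta=kp^2t+\frac{1-k}2\,x ,
\]
with $k=1$ at $p=\infty$.

\begin{lemma}\label{seed}
Each $u\in\cR$ is bounded together with all its derivatives. For some $R\ge1$, its Lax pair has a fundamental matrix $B(p;x,t)e^{i\vartheta\sigma_3}$ in $|p|>R$ with the following properties. The factor $B$ is holomorphic in $p$, equals $I$ at $p=\infty$, and satisfies \eqref{sym}. Each $(x,t)$-derivative of $B$, including $B$ itself, is bounded on $\{|p|>R\}\times\R^2$.
\end{lemma}

\begin{proof}
For $u=e^{ix}$, the gauge factor $e^{ix\sigma_3/2}$ turns $V$ into a constant matrix $\hat V$ with eigenvalues $\pm ikp^2$, and turns $U$ into $-\hat V/(2p^2)$. Diagonalizing $\hat V$ gives
\[
B=\frac1{\sqrt{1+\nu^2}}\begin{pmatrix}1&i\nu e^{ix}\\ i\nu e^{-ix}&1\end{pmatrix},\qquad \nu=\frac{p}{(1+k)p^2-\frac12}.
\]
A one-fold DT replaces $B$ by $DB$. Here $D$ and $\tilde u-u$ are smooth functions of the projector $\psi\psi^*/|\psi|^2$. By the Lax pair, this projector has bounded derivatives if $u$ does. The lemma follows by induction, with $R$ enlarged at each step.
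\end{proof}

\subsection{A continuum of eigenvalues}
Fix $u\in\cR$ and $K\ge R+1$, and put $\eta=e^{i\pi/4}$. Let $\cL$ be the union of the four rays
\[
p=\varepsilon\bar\eta r,\qquad p=\varepsilon\eta r\qquad(\varepsilon=\pm1,\ r\ge K),
\]
and let $\cH=L^2(\cL,dr)$. On $\cL$ the function $k=(1-1/(4r^4))^{1/2}$ is real and $7/8<k<1$.

For $T\in\R$, let $\cW_T$ be the set of smooth real functions $w(r)$ that vanish for $r\le K$ and such that each derivative of $we^{kr^2T}$, of order zero or more, is $O(e^{\delta r^2})$ for every $\delta>0$. For $w\in\cW_T$ put
\begin{gather}
m(r)=w(r)\exp\Big(kr^2t+\frac i2(1-k)x\Big),\label{m}\\
\psi(\varepsilon\bar\eta r)=m\,B(\varepsilon\bar\eta r)e_1,\qquad
\psi(\varepsilon\eta r)=\varepsilon\bar m\,B(\varepsilon\eta r)e_2 ,\label{psi}
\end{gather}
where $e_1,e_2$ is the standard basis. By Lemma \ref{seed}, $\psi(p)$ solves the Lax pair at $p$, and $\psi(-p)=\sigma_3\psi(p)$. Define
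\begin{equation}\label{Om}
\Psi h=\int_\cL\psi h\,dr,\qquad \Omega=J+Y,\qquad (Jh)(p)=i\varepsilon\,h(\bar p),
\end{equation}
where $Y$ is the integral operator with kernel
\[
Y(p,p')=\frac{\psi(p)^*\psi(p')}{p'-\bar p}.
\]
The operator $J$ is unitary, and both $J$ and $Y$ are skew-adjoint.

The kernel is not singular at $p'=\bar p$. Indeed, $B(p)^*=B(\bar p)^{-1}$ and $B$ is holomorphic in $1/p$, so
\[
B(p)^*B(p')=I+(p'-\bar p)\,O\big(1/(rr')\big).
\]
Let $Y^0$ be the kernel obtained by setting $B=I$ in \eqref{psi}. It vanishes unless $p$ and $p'$ lie on the same line through the origin, and in that case $|p'-\bar p|^2=r^2+r'^2$. Thus
\begin{equation}\label{Y0}
|Y^0(p,p')|\le C\frac{|m(r)m(r')|}{r+r'},\qquad |Y(p,p')-Y^0(p,p')|\le C\frac{|m(r)m(r')|}{rr'} .
\end{equation}
Moreover, once the two factors $m$ or $\bar m$ are removed from $Y$, what is left has bounded derivatives of all orders in $r,r',x,t$, uniformly in $K$.

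\begin{lemma}\label{inj}
At any $(x,t)$ where $m$ is a bounded function of $r$, the operator $\Omega$ is bounded and injective.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{Y0} and Hilbert's inequality. Suppose $\Omega h=0$, and write $h=h_++h_-$ with $h_\pm$ supported in $\pm\im p>0$. Since $J$ exchanges the two half-planes and $\Omega^*=-\Omega$,
\[
0=(h_+-h_-,\Omega h)=(h_+,Yh_+)-(h_-,Yh_-)+2\re(h_+,\Omega h_-).
\]
If $\pm\im p>0$ and $\pm\im p'>0$, then $(p'-\bar p)^{-1}=\mp i\int_0^\infty e^{\pm is(p'-\bar p)}ds$. Hence
\[
(h_\pm,Yh_\pm)=\mp i\int_0^\infty|F_\pm(s)|^2ds,\qquad F_\pm(s)=\int_\cL e^{\pm isp}\psi h_\pm\,dr ;
\]
Hilbert's inequality justifies the change in the order of integration. Taking imaginary parts gives $F_\pm=0$.

It follows that the Cauchy integral $\int_\cL\psi h_\pm(p-\zeta)^{-1}dr$ vanishes for $\mp\im\zeta>0$. By analytic continuation it vanishes off $\cL$, and its jump across $\cL$ shows that $\psi h_\pm=0$. Then $Yh=0$, so $Jh=0$ and $h=0$.
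\end{proof}

\begin{proposition}\label{exist}
Let $w\in\cW_T$. For $t<T$ the operator $\Omega$ is invertible, and \eqref{new} defines a smooth solution $u^w$ of \eqref{u}. With $\Lambda$ the multiplication by $p$, formula \eqref{D} gives a Darboux matrix from $u$ to $u^w$ for $p\notin\cL\cup\{0\}$.

For each $\delta>0$, the operators $\Psi$ and $\Omega^{-1}$ are uniformly bounded for $x\in\R$, $t\le T-\delta$. For every $n\ge0$ and every derivative $\pa^\alpha$ in $(x,t)$,
\begin{equation}\label{small}
(1+|x|)^n\,\big|\pa^\alpha(u^w-u)\big|\le C\,e^{K^2(t-T)/2}\qquad(x\in\R,\ t\le T-\delta).
\end{equation}
If $K$ and $w$ vary subject to fixed bounds $|\pa_r^j(we^{kr^2T})|\le C_je^{\delta r^2/4}$, $j\ge0$, then one constant $C$ serves for all sufficiently large $K$.
\end{proposition}

\begin{proof}
A translation of $t$ by $T$ preserves $\cR$ and replaces $w$ by $we^{kr^2T}$. So here, and in the later proofs, we take $T=0$. For $t<0$ the operator $Y$ is Hilbert--Schmidt. Hence $\Omega$ is Fredholm of index zero, and it is invertible by Lemma \ref{inj}.

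If $w$ has compact support, restrict $\cH$ to four segments that contain the support, and let $(\Sigma h)(p)=h(-p)$. Equation \eqref{syl} holds because $J\Lambda=\Lambda^*J$. Equations \eqref{evol} hold because $\pa\psi=M\psi$ and
\[
\pa Y(p,p')=\psi(p)^*\,\frac{M(p')-M(\bar p)}{p'-\bar p}\,\psi(p').
\]
The conditions on $\Sigma$ are immediate, so Proposition \ref{DT} applies. For general $w$, cut off $w$ smoothly at $r=n$ and let $n\to\infty$. Then $\Psi$ and $Y$ converge in norm with all derivatives, locally uniformly for $t<0$. So do $\Omega^{-1}$, $u^w$ and $D(p)$, and the conclusions pass to the limit.

Now let $t\le-\delta$ and $b=we^{kr^2t}$. Since $k>7/8$,
\begin{equation}\label{b}
|\pa_r^j\pa_t^lb|\le Ce^{r^2t/2}\le Ce^{K^2t/4}e^{-\delta r^2/4}.
\end{equation}
Therefore $\|\pa^\alpha\Psi\|\le Ce^{K^2t/4}$ and $\|\pa^\alpha Y\|\le Ce^{K^2t/2}$.

Consider the three products
\[
\Psi J^{-1}\Psi^*,\qquad YJ^{-1}\Psi^*,\qquad YJ^{-1}Y .
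\]
Because $J$ pairs $p$ with $\bar p$, the inner integral in each of them contains the factor $m^2$ or $\bar m^2$. These equal $b^2e^{\pm i(1-k)x}$. The remaining factors have bounded derivatives in the integration variable, $b$ vanishes to infinite order at $r=K$, and $dk/dr=1/(2kr^5)$. Repeated integration by parts and \eqref{b} show that the three products, and all their derivatives, are $O((1+|x|)^{-n}e^{K^2t/2})$ in norm.

The Neumann series bounds $\Omega^{-1}$ when $K$ or $-t$ is large. The identity
\[
\Omega J^{-1}(J-Y)=J-YJ^{-1}Y
\]
bounds it when $|x|$ is large. On the remaining compact set it is bounded by continuity. Its derivatives are then bounded too, and \eqref{small} follows from
\[
\Psi\Omega^{-1}\Psi^*=\Psi J^{-1}\Psi^*-\Psi\Omega^{-1}\big(YJ^{-1}\Psi^*\big).
\]
For large $K$ only the Neumann series is needed, which gives the last assertion.
\end{proof}

\section{Waves of infinite height}

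We first explain the role of resonance. Consider the plane wave \eqref{pw} with $a=1$, and modulate it with wave number $\kappa$. Linearizing \eqref{u} gives the growth rate
\[
\frac{|\kappa|\sqrt{c^2(2-c^2)-\kappa^2}}{1-\kappa^2},\qquad \kappa^2<c^2(2-c^2).
\]
This is bounded unless $c^2=1$. For $c^2=1$ it equals $|\kappa|/\sqrt{1-\kappa^2}$, which is the singular gain studied in \cite{WWLZ}. At $\kappa=k$ its value is $2kr^2$, the growth rate of $m^2$. So the weight $w$ distributes the perturbation over modes that grow arbitrarily fast.

Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. By a classical solution we mean one for which $v,v_x,v_t,v_{xt}$ are continuous.

\begin{theorem}\label{main}
Let $u\in\cR$, $T\in\R$, $A>0$ and $0<\gamma\le1/2$. For $K\ge R+1$ let $u_K=u^w$, where
\[
w(r)=A\,r^{\gamma-1/2}\chi(r-K)\,e^{-kr^2T}.
\]
\begin{enumerate}
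\item[(a)] $u_K$ is a smooth solution of \eqref{u} on $\R\times(-\infty,T)$. For each $t<T$, the difference $u_K-u$ is a Schwartz function of $x$. It tends to zero in the Schwartz topology as $t\to-\infty$. For each $\delta>0$ it also tends to zero as $K\to\infty$, uniformly for $t\le T-\delta$.
\item[(b)] Locally uniformly in $x$,
\[
\lim_{t\uparrow T}\,(T-t)^\gamma u_K(x,t)=C_\gamma\ne0 .
\]
The limit does not depend on $x$, $K$ or $u$, and
\begin{equation}\label{const}
C_\gamma=2^{1-\gamma}\Gamma(\gamma)A^2\quad\big(\gamma<\tfrac12\big),\qquad |C_{1/2}|^2=\frac1\pi\arsinh\big(2\pi^2A^4\big).
\end{equation}
\item[(c)] Let $t_0<T$. Let $v$ be a classical solution on $\R\times[t_0,t_1]$ with $v-u\in C([t_0,t_1];W^{1,1}(\R))$ and $v(\cdot,t_0)=u_K(\cdot,t_0)$. Then $t_1<T$ and $v=u_K$.
\end{enumerate}
\end{theorem}

Since $|q(x,t)|=|u(x+t,t)|$, the case $\gamma=1/2$ is \eqref{headline}. As $A$ varies, $|C_\gamma|$ takes every positive value. Part (a) is contained in Proposition \ref{exist}. We prove (b) in the next two subsections and (c) in the third.

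\subsection{The blow-up limit}
We use only that $w\in\cW_T$ and that $we^{kr^2T}=Ar^{\gamma-1/2}$ for large $r$. Let $T=0$ and $\tau=-t\in[0,1]$, and keep $x$ in a compact set. Put
\[
m_0(r)=Ar^{\gamma-1/2}e^{-r^2\tau},\qquad r\ge K .
\]
Let $\Psi_0$ and $\Omega_0=J+Y_0$ be defined by \eqref{psi} and \eqref{Om} with $m_0$ in place of $m$ and $I$ in place of $B$.

\emph{Step 1: the model operator.} Split $h\in\cH$ into even and odd parts,
\[
h(\varepsilon\bar\eta r)=\frac{h_1(r)+\varepsilon h_3(r)}{\sqrt2},\qquad h(\varepsilon\eta r)=\frac{h_2(r)+\varepsilon h_4(r)}{\sqrt2}.
\]
The operator $\Omega_0$ exchanges the two parts. Summing its kernel over $\varepsilon'=\pm1$, we find that it maps $(h_1,h_2)$ to $(h_3,h_4)$ by the block
\[
i\begin{pmatrix}\eta G&I\\ I&-\eta G^*\end{pmatrix},\qquad G(r,r')=m_0(r)\,\frac{2r}{r^2+r'^2}\,m_0(r').
\]
The other block is minus the adjoint of this one. By Hilbert's inequality, $G$ is bounded on $L^2(K,\infty)$ uniformly in $\tau$. Elimination reduces the inversion of the block to that of $I+\eta^2G^*G=I+iG^*G$, whose inverse has norm at most one. So $\Omega_0^{-1}$ is bounded uniformly for $\tau\in[0,1]$. Since $\Omega_0$ is strongly continuous in $\tau$, so is $\Omega_0^{-1}$.

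We have $\Psi_0h=\sqrt2\,(\int m_0h_1\,dr,\int m_0h_4\,dr)^T$. The solution of $\Omega_0h=\Psi_0^*e_2$ has $h_1=-i\sqrt2\,(I+iG^*G)^{-1}m_0$. Hence, for $\tau>0$,
\begin{equation}\label{model}
2i\big(\Psi_0\Omega_0^{-1}\Psi_0^*\big)_{12}=4\big(m_0,(I+iG^*G)^{-1}m_0\big).
\end{equation}

\emph{Step 2: comparison with the model.} Since $1-k=O(r^{-4})$, we have $|m-m_0|\le Cr^{-2}$. Together with $B=I+O(1/r)$ and \eqref{Y0}, this gives
\begin{equation}\label{cmp}
\|\Psi-\Psi_0\|\le C,\qquad |Z(p,p')|\le\frac C{rr'},\quad\text{where }Z=Y-Y_0 .
\end{equation}
By dominated convergence, $Z$ is continuous in $(x,\tau)$ in the Hilbert--Schmidt norm, up to and including $\tau=0$. The product of a compact operator with a strongly convergent family of skew-adjoint operators converges in norm, in either order. Therefore $\Omega_0^{-1}Z$ and $\Omega_0^{-1}Z\Omega_0^{-1}$ are compact and norm continuous up to $\tau=0$.

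The function $m$ is bounded at $\tau=0$, so Lemma \ref{inj} applies there too. Thus $I+\Omega_0^{-1}Z=\Omega_0^{-1}\Omega$ is injective, and hence invertible, for all $\tau\in[0,1]$. Consequently
\[
\Omega^{-1}-\Omega_0^{-1}=-(I+\Omega_0^{-1}Z)^{-1}\Omega_0^{-1}Z\Omega_0^{-1}
\]
is compact and norm continuous up to $\tau=0$.

The vectors $\tau^{\gamma/2}\Psi_0^*e_j$ are bounded in $\cH$ and tend to zero pointwise, so they tend to zero weakly. A compact operator sends them to zero in norm. With \eqref{cmp} we conclude that
\begin{equation}\label{red}
\tau^\gamma\big(\Psi\Omega^{-1}\Psi^*-\Psi_0\Omega_0^{-1}\Psi_0^*\big)\longrightarrow0\qquad(\tau\to0),
\end{equation}
uniformly on the compact set of $x$.

\emph{Step 3: scaling.} Apply the unitary dilation $h(r)\mapsto\tau^{-1/4}h(r/\sqrt\tau)$. The right side of \eqref{model} becomes
\[
4\tau^{-\gamma}\big(a_\tau,(I+iG_\tau^*G_\tau)^{-1}a_\tau\big),\qquad a_\tau=Ar^{\gamma-1/2}e^{-r^2}\mathbf 1_{r>K\sqrt\tau},
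\]
with the inner product of $L^2(0,\infty)$. Here $G_\tau$ is $G$ with $m_0$ replaced by $\tau^{1/4-\gamma/2}a_\tau$. This multiplier is uniformly bounded and converges pointwise, so $G_\tau$ and $G_\tau^*$ converge strongly. The vectors $a_\tau$ converge in norm.

If $\gamma<1/2$, the multiplier tends to zero. Since $u$ is bounded, \eqref{red} gives
\[
C_\gamma=4A^2\int_0^\infty r^{2\gamma-1}e^{-2r^2}dr=2^{1-\gamma}\Gamma(\gamma)A^2 .
\]
If $\gamma=1/2$, the nonlinearity survives in the limit, and
\begin{equation}\label{Chalf}
C_{1/2}=4\big(a,(I+iH)^{-1}a\big),\qquad a(r)=Ae^{-r^2},\quad H=G^*G .
\end{equation}
In \eqref{Chalf} and in the next subsection, $G$ is the operator on $L^2(0,\infty)$ with kernel $a(r)g(r,r')a(r')$, where $g(r,r')=2r/(r^2+r'^2)$.

\subsection{The critical constant}
Let $\rho$ denote multiplication by $r$. The operators $\rho G$, $G^*\rho$ and $\rho G^*$ have square integrable kernels. From these kernels we read off that $\rho G^*$ is self-adjoint and that $G^*\rho+\rho G=2a\,(a,\cdot)$. Put $y=(I-iH)^{-1}a$. Then
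\[
\big(a,(I+iH)^{-1}G^*\rho a\big)=\big(y,G^*\rho(I-iH)y\big)=(y,G^*\rho y)-i\,(Gy,\rho G^*Gy).
\]
The last term is purely imaginary, and $\re(y,G^*\rho y)=|(a,y)|^2=|C_{1/2}|^2/16$. Hence
\begin{equation}\label{sq}
|C_{1/2}|^2=16\,\re\big(a,(I+iH)^{-1}G^*\rho a\big).
\end{equation}

We next compute the moments $\mu_n=(a,H^{n-1}G^*\rho a)$ for $n\ge1$. Let
\[
\mathcal G=\prod_{l=1}^ng(r_{2l},r_{2l-1})\,g(r_{2l},r_{2l+1}),\qquad r_{2n+1}=r_1,\qquad S=\sum_{j=1}^{2n}r_j^2 .
\]
Using $r_{2n}=\frac12(r_1^2+r_{2n}^2)g(r_{2n},r_1)$, and then the symmetry of $\mathcal G$ under the shift $j\mapsto j+2$, we get
\[
\mu_n=\frac{A^{4n}}2\int(r_1^2+r_{2n}^2)e^{-2S}\mathcal G\,dr_1\cdots dr_{2n}=\frac{A^{4n}}{2n}\int Se^{-2S}\mathcal G\,dr_1\cdots dr_{2n}.
\]
The function $\mathcal G$ is homogeneous of degree $-2n$. Put $r_j=r_1s_j$ for $j\ge2$ and integrate over $r_1$, which contributes the factor $1/4$. This gives
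\[
\mu_n=\frac{A^{4n}}{8n}\int\mathcal G(1,s_2,\dots,s_{2n})\,ds_2\cdots ds_{2n}.
\]
The integral is the value at $(1,1)$ of the kernel of $(g^*g)^n$. In the variable $\log r$, the operator $g$ is a convolution with symbol
\[
\hat g(\xi)=\int_0^\infty\frac{2s^{-1/2+i\xi}}{1+s^2}\,ds=\frac{\pi}{\sin(\frac\pi4+\frac{i\pi\xi}2)},\qquad |\hat g(\xi)|^2=\frac{2\pi^2}{\cosh\pi\xi}.
\]
Therefore, with $\beta=2\pi^2A^4$,
\[
\mu_n=\frac1{16\pi n}\int_\R\Big(\frac{\beta}{\cosh\pi\xi}\Big)^nd\xi .
\]
For small $A$ we expand \eqref{sq} in a Neumann series and obtain
\[
|C_{1/2}|^2=16\sum_{l\ge0}(-1)^l\mu_{2l+1}=\frac1\pi\int_\R\arctan\frac{\beta}{\cosh\pi\xi}\,d\xi=\frac1\pi\arsinh\beta .
\]
The last equality holds because the integral vanishes at $\beta=0$ and has derivative $(1+\beta^2)^{-1/2}$. Both ends of this chain are real analytic in $A>0$, so they agree for all $A$. This proves (b).

\subsection{Uniqueness}
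The gain is unbounded, so the linearized equation has no Sobolev energy estimate. We use the Lax pair instead. The argument applies to $u^w$ for every $w\in\cW_T$.

Let $v$ be as in (c), with $v=u^w$ at $t=t_0$, and suppose first that $t_1<T$. Denote the Lax matrices of $u^w$ by $U,V$ and those of $v$ by $U_v,V_v$. Let $W$ and $W_v$ solve
\[
W_t=VW,\qquad (W_v)_t=V_vW_v,\qquad W=W_v=I\ \text{ at }t=t_0 .
\]
Fix $t\in[t_0,t_1]$ and put $Q=W_vW^{-1}$. Both potentials are bounded, so $Q$ is entire in $p$ and $\|Q\|\le Ce^{C|p|^2}$ uniformly in $x$. Also $v-u^w\to0$ as $|x|\to\infty$, uniformly on $[t_0,t_1]$. Hence $Q\to I$ as $|x|\to\infty$, for each $p$.

The compatibility condition gives $W_x=UW-WU|_{t_0}$, and similarly for $W_v$. Since $U_v=U$ at $t_0$,
\[
Q_x=U_vQ-QU .
\]
Let $p$ be large and lie on one of the eight rays $\arg p=(2j+1)\pi/8$. Its distance from $\cL$ is at least $|p|\sin(\pi/8)$. By Lemma \ref{seed} and Proposition \ref{exist}, $F=DB$ and $F^{-1}$ are bounded uniformly in $x$ and in such $p$, and $Fe^{i\vartheta\sigma_3}$ solves the Lax pair of $u^w$. So $E=F^{-1}(Q-I)F$ satisfies
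\[
E_x=\frac i2(1-k)[\sigma_3,E]+F^{-1}(U_v-U)QF .
\]
Each entry of $E$ solves a scalar equation $e'=ze+f$ with constant $z$, and tends to zero at both ends of the line. Integrating from $-\infty$ if $\re z\le0$, and from $+\infty$ otherwise, gives $|e|\le\|f\|_{L^1}$. Since $\|U_v-U\|=|v_x-u^w_x|/(2|p|)$, we obtain
\[
\sup_x\|Q-I\|\le\frac C{|p|}\,\|v_x-u^w_x\|_{L^1}\,\sup_x\|Q\| .
\]
The supremum on the right is finite. It follows that $Q\to I$ as $p\to\infty$ along each of the eight rays.

These rays cut the plane into sectors of opening $\pi/4$, and $Q$ has order at most two. By the Phragm\'en--Lindel\"of theorem $Q$ is bounded in $p$, and so $Q\equiv I$. Thus $W_v=W$ for all $t$, which gives $V_v=V$ and $v=u^w$.

If $t_1\ge T$, the same argument shows that $v=u_K$ for $t<T$. This contradicts (b), because $v$ is bounded. The proof of Theorem \ref{main} is complete. \qed

\medskip
Equation \eqref{u} gives $\pa_t|u_x|^2=-2\re(u\bar u_x)$, and $(T-t)^{-\gamma}$ is integrable. So the slope $\pa_xu_K$ stays locally bounded up to the time $T$. On every bounded interval the wave rises as a plateau, not as a narrowing spike.

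\subsection{Faster growth}
There is no universal upper bound on the rate of blow-up.

\begin{theorem}\label{fast}
Let $u\in\cR$, $T\in\R$ and $\delta>0$, and let $\omega$ be a positive continuous function on $(-\infty,T)$. For every $K\ge R+1$ there is $w\in\cW_T$ such that
\[
\limsup_{t\uparrow T}\frac{|u^w(x,t)|}{\omega(t)}=\infty\qquad\text{for every }x\in\R .
\]
The solution $u^w$ is unique in the class of Theorem \ref{main}(c). As $K\to\infty$, $u^w-u$ tends to zero in the Schwartz topology, uniformly for $t\le T-\delta$.
\end{theorem}

\begin{proof}
Let $T=0$ and $T_n=-\delta/(8n)$. We take
\[
w=\sum_{n\ge1}w_n,\qquad w_n=\chi(r-K_n)\,\chi(K_{n+1}-r)\,e^{-kr^2T_n},
\]
with $K_1=K$ and $K_{n+1}\ge K_n+2$. For any such sequence $w\in\cW_0$, and $|\pa_r^jw|\le C_je^{\delta r^2/4}$ with $C_j$ independent of the sequence. So the smallness follows from Proposition \ref{exist}, and uniqueness was proved above.

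Suppose that $K_1,\dots,K_n$ have been chosen. The weight
\[
w'=w_1+\dots+w_{n-1}+\chi(r-K_n)e^{-kr^2T_n}
\]
belongs to $\cW_{T_n}$ and satisfies the assumption of Subsection 3.1 with $\gamma=1/2$ and $A=1$. Hence there is $t_n\in(2T_n,T_n)$ such that
\begin{equation}\label{big}
|u^{w'}(x,t_n)|>n\,\omega(t_n)\qquad(|x|\le n).
\end{equation}
At time $t_n$ the operators $\Psi$ and $Y$ depend continuously on $we^{kr^2t_n}\in L^2$, uniformly in $x$. So \eqref{big} persists under small changes of the weight in this norm. Whatever the later choices are,
\[
\big\|(w-w')e^{kr^2t_n}\big\|_{L^2}\le\big\|e^{kr^2(t_n-T_n)}\big\|_{L^2(K_{n+1}-1,\infty)} .
\]
We choose $K_{n+1}$ so large that \eqref{big} holds with $w$ in place of $w'$. Since $t_n\to0$, the theorem follows.
\end{proof}

\section{Conclusions}

We have extended the one-fold DT of the FL equation to a continuum of eigenvalues, in \eqref{new} and \eqref{Om}. On the resonant plane wave, the rogue wave of \cite{HXP} reaches three times the background, and every solution obtained by finitely many one-fold DTs is bounded. The continuous transformation produces waves of infinite height. They arise from arbitrarily small smooth localized perturbations of any of these bounded solutions, within an arbitrarily short time, and their growth is given exactly by \eqref{const}. In particular, global existence for the FL equation, known on the zero background, fails on this plane wave.

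The result has two limits. The construction needs $ac^2=1$, and we make no claim about other plane waves. Also, the new waves emerge from the background as a rogue wave does, but they do not return to it: the singularity occupies the whole characteristic line $t=T$. It would be interesting to find the shape of the plateau at large distances, and to learn how physical effects that cap the gain limit its height.

\end{document}
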